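# Bounding the Diameter when Deleting Edges from a Graph or Augmenting a Path with Shortcuts

Claude

*Autonomous unpublished manuscript*

**Abstract**

We delete $t$ edges from a graph of diameter $D$, without disconnecting it, and ask how large the diameter can become. Equivalently, we ask how long a path can be if $t$ shortcuts bring its diameter down to $D$. In 1987, Schoone, Bodlaender, and van Leeuwen proved the upper bound $(t+1)D$ and conjectured the bound $(t+1)D-t+1$ for $D\ge 2$. We prove this conjecture. For even $D$ and $t\ge 27$, we show that the answer is exactly $(t+1)D-t$. The proof treats the path as a continuous curve and slides $t$ points along it until all shortcuts are in balance. The balanced position reveals candidates for diametral pairs, and we count the shortcuts that these pairs require.

*Keywords:* Diameter, Edge Deletion, Augmentation, Shortcut, Borsuk–Ulam Theorem
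*MSC:* 05C12, 05C35

## 1. Introduction

All graphs in this work are finite and undirected, and every edge has length one. The *distance* between two vertices is the length of a shortest path between them. The *diameter* is the largest such distance, and a pair of vertices that attains it is *diametral*. We write $f(t,D)$ for the largest diameter of a connected graph that arises by deleting at most $t$ edges from a graph of diameter at most $D$.

A *shortcut* for a path is an additional edge between two of its vertices; it may be parallel to another edge. A path together with its shortcuts is an *augmented path*, and its original edges are its *path edges*. The value $f(t,D)$ is also the largest length of a path that has diameter at most $D$ after the addition of $t$ shortcuts.

Our goal is the conjecture of Schoone, Bodlaender, and van Leeuwen [1] (see also Xu [2]) that
$$f(t,D)\le (t+1)D-t+1\qquad\text{for all } t\ge 1 \text{ and } D\ge 2 .$$
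The case $D=1$ is excluded because $f(t,1)$ grows like $\sqrt t$.

*Our Contributions.* We prove the following.

1. The conjecture holds for all $t\ge1$ and $D\ge2$.
2. For $t\ge 27$, we have $f(t,D)\le (t+1)D-t$, with equality when $D$ is even.
3. For even $D$ and $n\ge 28(D-1)+3$, the fewest shortcuts that reduce the diameter of an $n$-vertex path to at most $D$ is $\lceil (n-2)/(D-1)\rceil-1$.

### 1.1. Related Work

In the *extremal setting*, Chung and Garey [3] show that $f(t,D)=(t+1)D+O(t)$. Schoone et al. [1] prove $f(t,D)\le(t+1)D$, which is, to our knowledge, the best previous bound valid for all $t$ and $D$. They give the lower bounds $(t+1)D-t$ for even $D$ and $(t+1)D-2t+2$ for odd $D\ge3$. They also determine $f(t,2)$, and they show that the conjectured bound is attained for $t\le3$.

Two later results imply parts of the conjecture. Alon, Gyárfás, and Ruszinkó [4] determine, up to an additive constant, how many shortcuts a cycle needs to reach diameter $D$. This yields $f(t,D)\le (t+O(1))(2\lfloor D/2\rfloor-1)$, which is stronger than the conjecture when $D$ is odd and $t$ is much larger than $D$. For even $D$, it leaves an error of order $D$. Enomoto and Usami [5] prove that a 2-connected graph with $n$ vertices and diameter $D\ge2$ has at least $(Dn-2D-1)/(D-1)$ edges. This amounts to the conjectured bound for augmented paths without a cut vertex. We use neither result.

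In the *continuous setting*, points in the interior of edges count towards the diameter. Ahn et al. [6] show that a metric graph with cyclomatic number $t$ and at most two leaves has total length at most $t+1$ times its diameter. They point out that their bounds fail when only vertices count.

In the *algorithmic setting*, the task is to find optimal shortcuts for a given path or tree [7–9]. Our approach resembles the algorithm of De Carufel, Grimm, Maheshwari, Schirra, and Smid [9] for one shortcut in a geometric tree. They compress the tree onto a backbone, move the shortcut continuously so that competing paths stay in balance, and read off from the diametral pairs that no improvement is possible. In our proof, the shortcuts stay fixed and $t$ auxiliary points move. The existence of a balanced position is an instance of the Hobby–Rice theorem [10]. We include its standard proof via the Borsuk–Ulam theorem, as used for necklace splitting by Alon and West [11].

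### 1.2. Structure and Results

In Section 2, we compress an arbitrary graph onto a path. In Section 3, we balance the shortcuts. This arranges the vertices in levels of size at most $t+1$ and settles every case in which the number of levels differs from $D$. In Section 4, we examine what the highest and lowest levels demand in the remaining case. In Section 5, we show that a counterexample has too few shortcuts to meet these demands. In Section 6, we sharpen the bound for large $t$.

Besides the Borsuk–Ulam theorem, we rely on two known special cases.

**Theorem 1 (Schoone et al. [1])** *We have $f(3,D)\le 4D-2$ for all $D\ge2$, and $f(t,2)\le t+3$ for all $t\ge1$.*

## 2. The Backbone

The following reduction and construction are known [1, 3]. We include their short proofs.

**Lemma 2** *The value $f(t,D)$ is the largest length of a path that can be augmented with $t$ shortcuts to a graph of diameter at most $D$.*

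PROOF. Deleting the shortcuts from such a graph leaves the path, which proves one inequality. Conversely, let $G$ have diameter at most $D$, let $|F|\le t$, and let $G-F$ be connected with diameter $d$. Choose a vertex $r$ in a diametral pair of $G-F$, and identify all vertices that have the same distance from $r$ in $G-F$. Up to loops and parallel edges, $G-F$ becomes a path of length $d$, and $F$ becomes a set of at most $t$ shortcuts. Identifying vertices does not increase distances. We add parallel shortcuts until there are exactly $t$. □

From now on, $G$ is an augmented path with vertices $0,1,\dots,n-1$, exactly $t\ge1$ shortcuts, and diameter at most $D$, where $D\ge2$. Its *excess* is
$$\operatorname{exc}(G)=n-(t+1)(D-1).$$
By Lemma 2, the conjecture states that $\operatorname{exc}(G)\le3$.

**Lemma 3** *For even $D$ and every $t$, there is such an augmented path with excess two.*

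PROOF. Concatenate a path with $D+1$ vertices and $t$ paths with $D-1$ vertices each. Connect the middle vertex of the first path to the middle vertices of the others. It is then within distance $D/2$ of every vertex. □

## 3. Balancing

A *level function* $g$ assigns an integer to each vertex such that the ends of a path edge differ by at most one and the ends of a shortcut agree. An edge is *flat* if its ends have the same level, and *steep* otherwise. In particular, all shortcuts are flat.

Deleting the flat edges splits $G$ into subpaths, which we call *strands*. A *turn* is an interior vertex of a strand whose two neighbors in the strand are both lower (a *peak*) or both higher (a *valley*). The turns divide each strand into monotone *runs*, and each turn belongs to two runs. A strand with one vertex is a single run. The level function is *balanced* if there are at most $t+1$ runs in total.

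To find a balanced level function, we view the path as the interval $[0,n-1]$ and slide $t$ points along it at which the direction of ascent reverses. For $t=1$, the balanced position is the point of the cycle opposite to the shortcut.

**Lemma 4 (Balancing)** *Every augmented path has a balanced level function.*

PROOF. Let $p_1q_1,\dots,p_tq_t$ be the shortcuts, and consider the $t$-dimensional sphere of all $z\in\mathbb R^{t+1}$ with $\sum_i|z_i|=n-1$. Divide $[0,n-1]$ into consecutive intervals of lengths $|z_0|,\dots,|z_t|$. Let $h_z$ be the continuous function with $h_z(0)=0$ whose slope on the $i$-th interval is the sign of $z_i$. The map
$$z\mapsto\bigl(h_z(q_j)-h_z(p_j)\bigr)_{j=1,\dots,t}\in\mathbb R^t$$
is continuous and odd, so it has a zero by the Borsuk–Ulam theorem. Let $h$ be the corresponding function. It has slopes $\pm1$ and at most $t$ changes of slope, and $g(v)=\lfloor h(v)\rfloor$ is a level function.

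Every flat path edge contains a change of slope in its interior, since otherwise $h$, and hence $g$, would change by exactly one along it. In the interior of every steep edge, choose a point where $h$ has the same direction as $g$. At each turn, the slope changes between the points chosen on its two steep edges. All these changes are distinct. The number of runs is one plus the number of flat path edges plus the number of turns, so it is at most $t+1$. □

We fix a balanced level function and shift it so that its levels are $0,1,\dots,H$. Every level contains at most $t+1$ vertices, because it meets each run at most once. A vertex on level $H$ is a *top*, a vertex on level $0$ is a *bottom*, and both are *extremes*. We may always *flip* $g$, i.e., replace it with $H-g$.

A path from $u$ to $v$ in $G$ with $j$ flat edges and $i$ ascending edges has length
$$g(u)-g(v)+j+2i. \tag{1}$$
Hence $H\le D$. When $H$ is close to $D$, any top and any bottom are nearly diametral, and (1) restricts the paths between them.

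**Lemma 5** *If $H\ne D-1$, then $\operatorname{exc}(G)\le3$. If also $t\ge9$, then $\operatorname{exc}(G)\le2$.*

PROOF. If $H\le D-2$, then there are at most $D-1$ levels, and the excess is at most zero.

Suppose $H=D$. By (1), every top $u$ and every bottom $v$ lie on a common run, so $|u-v|=D$. Thus, a top has at most two bottoms as partners, and two such bottoms determine it. The same holds with the roles exchanged, so there are at most three extremes. The other $D-1$ levels contain at most $(t+1)(D-1)$ vertices, which proves the first claim.

Suppose the excess is three. After flipping, there is one top $z$ and there are two bottoms $z\pm D$. Each of the levels $1,\dots,D-1$ has $t+1$ vertices. Hence, there are $t+1$ runs, each run meets all these levels, and no two runs share a vertex on them.

At most four runs contain an extreme, and their union is a subpath $J$. Each of the other $t-3$ or more runs is a whole strand. By (1), its vertex on level $D-1$ reaches each bottom without ascending and with one flat edge. The two bottoms require different flat edges into $J$, since only $z$ descends to both. At most two path edges leave $J$. Therefore, $t\ge 2(t-3)-2$, i.e., $t\le8$. □

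## 4. Preparations for the Count

In this section, we assume $H=D-1$. We first show that a large excess produces many extremes, and then describe what these extremes require.

### 4.1. Strands

For a strand $C$, let $|C|$ be its number of vertices, $k(C)$ its number of runs, $x(C)$ its number of extremes, and $y(C)$ its number of turns that are not extremes. Its *surplus* is $s(C)=|C|-k(C)(D-1)$. Let $X$ and $Y$ be the sums of $x(C)$ and of $y(C)$ over all strands. By definition,
$$\operatorname{exc}(G)=\sum_C s(C)-\Bigl(t+1-\sum_C k(C)\Bigr)(D-1), \tag{2}$$
and the term in parentheses is non-negative.

**Lemma 6** *Every strand satisfies $s\le1$ and $x\ge k+s+y$. If $s\ge0$, then $x=k+s$, all turns are extremes, and the extremes alternate between tops and bottoms. If $s=1$, both ends of the strand are extremes.*

PROOF. The *gap* of the upper end $u$ of a run is $D-1-g(u)$, and the gap of its lower end $v$ is $g(v)$. The length of the run is $D-1$ minus these two gaps. Summing over the runs yields
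$$s=1-(\text{gaps at the two ends of the strand})-2\,(\text{gaps at the turns}).$$
The extremes are those among these $k+1$ places that have gap zero. At most $1-s-y$ places have a positive gap, so $x\ge k+s+y$. If $s=1$, all gaps vanish. If $s=0$, exactly one gap is positive, and it is at an end. □

We call a strand *full* if $s=1$, and *tall* if $s\ge0$ and $x\ge2$. Full strands are tall, and every tall strand has a run from a top to a bottom. By (2), at least $\operatorname{exc}(G)$ strands are full. Lemma 6 and (2) also imply
$$X\ge t+1+\operatorname{exc}(G)+Y. \tag{3}$$

### 4.2. Demands

A vertex *sees* an extreme if the two lie on a common run. A flat edge *serves* a pair of a top and a bottom if one of its ends sees the top and the other sees the bottom.

**Lemma 7 (Demands)**

1. *If a top and a bottom do not lie on a common run, then some flat edge serves them.*
2. *Let $w$ be a vertex on level $D-2$, and let $v$ be a bottom in another strand. A shortest path from $w$ to $v$ never ascends and has at most two flat edges.*
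3. *A vertex sees at most three extremes. A vertex that is not a turn, such as an end of a flat path edge, sees at most one top and one bottom.*
4. *A flat edge serves at most four pairs, and a flat path edge serves at most two.*

PROOF. We apply (1). In the first claim, we have $j+2i\le1$. In the second, we have $j+2i\le2$ and $j\ge1$.

A vertex that is not a turn lies on one run. A peak sees at most two bottoms, and it sees a top only if it is one itself. Valleys are symmetric. This proves the third claim.

It follows that a flat edge with at most one turn among its ends serves at most three pairs, and at most two if it has none. An edge between two peaks or two valleys serves at most $2+2$ pairs. A peak and a valley on the same level are not extremes, so an edge between them serves at most $2\cdot2$ pairs. □

## 5. Counting Shortcuts

In this section, we assume $H=D-1$, $D\ge3$, and $\operatorname{exc}(G)\ge4$, and we derive a contradiction. By (3),
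$$t\le X-5. \tag{4}$$
Let $m\ge4$ be the number of tall strands. A tall strand is *bent* if it has exactly three extremes; let $\beta$ be the number of bent strands. We proceed in three steps.

1. We bound the number of edges between two strands from below.
2. We add up these bounds, which contradicts (4) unless $m=4$ or $m=\beta=5$.
3. We rule out these two cases using the vertices on level $D-2$.

### 5.1. Pairs of Strands

We write $a^+=\max\{a,0\}$. Note that at most one path edge joins any two strands.

**Lemma 8** *Let $C$ and $C'$ be distinct strands with $x$ and $x'$ extremes, where $C'$ is tall.*

1. *Every extreme of $C$ is seen by an end of an edge between $C$ and $C'$. Hence, there are at least $x/3$ such edges, and one of them is a shortcut if $x\ge3$.*
2. *If $C$ is tall as well, then the number of edges between $C$ and $C'$ is at least*
$$1+\frac{(x-3)^+}{3}+\frac{(x'-3)^+}{3}.$$
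*If $C$ or $C'$ is bent, this bound holds for the shortcuts alone. If $\max\{x,x'\}\ge4$ and a path edge joins $C$ and $C'$, it is strict.*

PROOF. The first claim follows from Lemma 7(1) and (3), because $C'$ contains a top and a bottom. For the second, let $x\ge x'$. If $x\le3$, the first claim suffices, so let $x\ge4$.

1. Suppose $x'=2$. The bound is $x/3$, which we have shown. A path edge sees at most two extremes of $C$, so its presence raises the count to $1+(x-2)/3>x/3$.

2. Suppose $x'=3$. After flipping, $C'$ has two bottoms. They form $2a$ pairs with the $a\ge\lfloor x/2\rfloor$ tops of $C$. A flat edge serves at most two of these pairs: in a tall strand, only a bottom sees two tops, and only a top sees two bottoms. A path edge serves at most one of them. Hence, there are at least $a>x/3$ shortcuts.

3. Suppose $x'\ge4$. Let $C$ have $a$ tops and $b$ bottoms, and let $C'$ have $a'$ tops and $b'$ bottoms. Since $|a-b|\le1$ and $|a'-b'|\le1$, the number of pairs to be served is
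$$ab'+ba'=\frac{xx'-(a-b)(a'-b')}{2}\ge\frac{xx'-1}{2}.$$
This takes at least $(xx'-1)/8$ edges, which exceeds the claimed bound by $\bigl((3x-8)(3x'-8)-1\bigr)/72>0$. □

**Lemma 9** *We have $t\ge X+\binom m2-3m+1$ if $\beta<m$, and $t\ge X+\binom m2-3m$ if $\beta=m$.*

PROOF. Consider a strand that is not tall and has $x\ge1$ extremes. By Lemma 8(1), at least $m\lceil x/3\rceil-2$ shortcuts join it to tall strands, and at least $m$ do so if $x=3$. Since $m\ge4$, this is at least $x$ in every case. If $m\ge5$, it is more than $x$.

It remains to count the shortcuts with both ends in tall strands. Let $X'$ be the number of extremes in tall strands. The sums below range over the tall strands with $x\ge4$.

Each such strand contains both ends of a shortcut, because its first and fourth extremes must be served. We add the bounds from Lemma 8(2) for all pairs of tall strands. We subtract the path edges between tall strands that are not bent, of which there are at most $(m-\beta-1)^+$. As $m-1\ge3$, we obtain at least
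$$\binom m2+\sum\Bigl(1+\frac{m-1}{3}(x-3)\Bigr)-(m-\beta-1)^+\ \ge\ \binom m2+\sum(x-2)-(m-\beta-1)^+$$
shortcuts. The claim follows from $\sum(x-2)=X'-2m-\beta$. □

For $m\ge6$, and for $m=5$ with $\beta<5$, Lemma 9 yields $t\ge X-4$, which contradicts (4).

### 5.2. The Remaining Cases

We use the following consequence of Lemma 8(1) repeatedly. If only one edge joins a bent strand to another tall strand, then this edge ends at the middle extreme of the bent strand, since no other vertex sees all three.

**Lemma 10** *The case $m=\beta=5$ is impossible.*

PROOF. Here, Lemma 9 yields $t\ge X-5$, so (4) forces equality throughout its proof. Thus, every strand that is not tall has no extremes, and $G$ has exactly ten shortcuts, one for each pair of tall strands.

Let $C_1,\dots,C_5$ be the tall strands in their order along the path. If $|i-j|\ge2$, the only edge between $C_i$ and $C_j$ joins their middle extremes, which therefore have the same level. These pairs $\{i,j\}$ form a connected graph, so after flipping all five middle extremes are tops.

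Every flat edge below level $D-1$ is now a path edge or joins some $C_i$ to $C_{i+1}$. A path from $C_1$ to $C_5$ below level $D-1$ thus has at least four flat edges. This contradicts Lemma 7(2). □

**Lemma 11** *The case $m=4$ is impossible.*

PROOF. By (2), all four tall strands are full, every other strand has surplus zero, and there are exactly $t+1$ runs. By Lemma 6, we have $X=t+5$.

Suppose some strand is not tall. Then it is a single run with one extreme. Its other end is on level $1$ or $D-2$, so it is not an extreme, as $D\ge3$. Hence, at most one path edge joins this strand to a full strand, and at least three shortcuts do. This is two more than we counted for it in Lemma 9, so $t\ge X-4$, a contradiction.

Therefore, the path consists of four full strands $C_1,C_2,C_3,C_4$, in this order. If one of them has four or more extremes, then $\beta<4$ and Lemma 8(2) is strict for it and its neighbor. The proof of Lemma 9 then yields $t>X-5$, again a contradiction. So every strand is bent or *straight*, i.e., a single run, and
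$$t=X-5=3+\beta .$$

By Lemma 8, each of the three non-consecutive pairs of strands *requires* a shortcut, and so does each consecutive pair that includes a bent strand.

*Claim.* Suppose $C_1$ is bent, its turn $z$ is a top, and the only shortcuts with an end in $C_1$ are the three required ones. Then the first vertex $v$ of $C_2$ has a shortcut to every bottom of $C_3$ and $C_4$.

To see this, note that the shortcuts to $C_3$ and $C_4$ end at $z$. The shortcut to $C_2$ must see vertex $0$, so it ends on the first run of $C_1$. Below $z$, the second run of $C_1$ thus meets only one flat edge, namely the path edge to the bottom $v$. We apply Lemma 7(2) to the vertex of this run on level $D-2$. Its shortest path to a bottom of $C_3$ or $C_4$ descends, crosses to $v$, and ends with one more flat edge. This edge is a shortcut, because the other path edge at $v$ is steep. This proves the claim.

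We distinguish three cases.

1. Suppose $\beta=0$. Then $t=3$, and the path has length $4D-1$. This contradicts Theorem 1.

2. Suppose $1\le\beta\le3$. At most $3-\beta$ consecutive pairs consist of two straight strands, so at least $3+\beta=t$ shortcuts are required. Hence, there are no other shortcuts, and the straight strands are consecutive. After reversing the path and flipping, if necessary, the claim applies.

   If $C_2$ is bent, then its only edge to $C_4$ ends at its turn rather than at $v$, contradicting the claim.

   If $C_2$ is straight, then its shortcut to $C_3$ shows that $C_3$ is bent. As $C_2$ ends at a top, $C_3$ starts at a top, and its turn is a bottom. The only edge between $C_1$ and $C_3$ must join the top $z$ to this bottom, but this edge is flat.

3. Suppose $\beta=4$. After flipping, all ends of strands are bottoms. There are six required shortcuts and one spare shortcut.

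   If the spare shortcut has no end in $C_1$, then the claim yields four shortcuts from $C_2$ to $C_3\cup C_4$, where at most three exist. So it has an end in $C_1$ and, by symmetry, an end in $C_4$.

   Consequently, no shortcut has both ends in one strand, and the edges between $C_1$ and $C_3$ and between $C_2$ and $C_4$ lie on level $D-1$. A path as in Lemma 7(2) from $C_2$ to a bottom of $C_1$ therefore has exactly one flat edge. The two runs of $C_2$ and the two bottoms of $C_1$ need four different such edges, but only two edges join $C_1$ and $C_2$. □

**Theorem 12** *For all $t\ge1$ and $D\ge2$, we have $f(t,D)\le(t+1)D-t+1$.*

PROOF. For $D=2$, this is part of Theorem 1. For $D\ge3$, Lemmas 5, 9, 10, and 11 show that $\operatorname{exc}(G)\le3$. Thus $n-1\le(t+1)(D-1)+2$, and Lemma 2 applies. □

## 6. Many Shortcuts

When there are many shortcuts, a coarser count also rules out an excess of three.

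**Theorem 13** *For all $t\ge27$ and $D\ge2$, we have $f(t,D)\le(t+1)D-t$. Equality holds when $D$ is even.*

PROOF. By Lemmas 2 and 3, it suffices to show $\operatorname{exc}(G)\le2$. Assume that $\operatorname{exc}(G)\ge3$. Then $H=D-1$ by Lemma 5. Let there be $a$ tops and $b$ bottoms, where $a\ge b$ after flipping. By (3), we have $a+b\ge t+4+Y$.

There are at most $t+1$ runs, exactly $t$ shortcuts, and at most $t$ flat path edges. Hence, Lemma 7 yields
$$ab\le(t+1)+4t+2t=7t+1. \tag{5}$$

Next, we fix three full strands and discard their tops. Each of these strands has at most one more top than it has bottoms. In every other strand, we discard one top for each valley that sees two tops. Such a valley is a bottom or is counted by $Y$. Therefore, at least
$$a-b-3-Y\ \ge\ t+1-2b$$
tops remain, and no vertex sees two of them.

By Lemma 8(1), whose proof holds for all $D\ge2$, each remaining top needs its own edge to each of the three fixed strands. At most six of these edges are path edges. Thus $t\ge3(t+1-2b)-6$, i.e., $b\ge t/3-1/2$. Together with $a\ge b$ and $a+b\ge t+4$, this implies
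$$ab\ge\Bigl(\frac t3-\frac12\Bigr)\Bigl(\frac{2t}{3}+\frac92\Bigr).$$
For $t=27$, the right-hand side is $191.25>190=7t+1$, and from there on it grows faster than $7t+1$. This contradicts (5). □

**Corollary 14** *Let $D$ be even and $n\ge28(D-1)+3$. The minimum number of shortcuts that reduce the diameter of an $n$-vertex path to at most $D$ is $\lceil(n-2)/(D-1)\rceil-1$.*

PROOF. Let $t\ge28$ be the stated value. The construction in Lemma 3 has at least $n$ vertices, and contracting path edges does not increase its diameter. By Theorem 13, a path that needs only $t-1$ shortcuts has at most $t(D-1)+2<n$ vertices. □

## 7. Conclusion

We proved the conjecture of Schoone, Bodlaender, and van Leeuwen, and we determined $f(t,D)$ for even $D$ and $t\ge27$. For even $D\ge4$ and $4\le t\le26$, two values remain possible, namely $(t+1)D-t$ and $(t+1)D-t+1$. We have not tried to optimize the threshold $27$.

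We did not determine $f(t,D)$ for odd $D$, where the known constructions have length $(t+1)(D-2)+O(1)$. Lemma 4 does not depend on the parity of $D$, but a matching upper bound appears to need pairs of two tops or two bottoms, which our count ignores.
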